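\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sN}{\mathcal{N}}

\title{A Short Proof of Mosco Convergence for the Random Walk Metropolis Algorithm with Gibbs Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ning showed that the Dirichlet forms of the rescaled random walk Metropolis (RWM) algorithm converge in the sense of Mosco when the target is a finite-range Gibbs measure whose interaction has bounded second derivatives. We give a shorter proof with no additional assumption. An elementary expansion shows that the generators converge in $L^2$ on smooth cylinder functions, and the maximum principle shows that these functions form a core for the limit. Both Mosco conditions then follow in a few lines. In particular, the lower bound, which is the longest part of the original proof, reduces to expanding a square.
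\end{abstract}

\tableofcontents

\section{Introduction}

Section \ref{sec:background} recalls the problem, Section \ref{sec:contributions} explains what is simplified, and Section \ref{sec:organization} gives the plan of the paper.

\subsection{Background and motivation}\label{sec:background}

The optimal scaling problem asks how the step size of a Markov chain Monte Carlo algorithm should depend on the dimension $n$. For the RWM algorithm with a product target, Roberts, Gelman and Gilks \cite{RGG} showed that steps of size $n^{-1/2}$ lead to a Langevin diffusion, whose speed is largest at acceptance rate $0.234$. Breyer and Roberts \cite{BR} extended this to Gibbs measures on $\mathbb{Z}^d$, under third-derivative, moment and mixing conditions. Both papers compute the limit of the generators. For product targets, short derivations of the limiting acceptance rate from the symmetry of the Metropolis rule are given in \cite{VK,DSZ}.

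Zanella, B\'edard and Kendall \cite{ZBK} weakened the regularity needed in the product case by proving Mosco convergence \cite{Mosco} of the Dirichlet forms. Ning \cite[Theorem 3.11]{Ning} obtained the corresponding theorem for Gibbs measures, using the varying Hilbert spaces of Kuwae and Shioya \cite{KS}. These two papers are the closest to ours. In both, the main effort goes into the lower bound (M1). The increments of an arbitrary weakly convergent sequence are paired with a test function of the state and the proposal, and the resulting differences of acceptance probabilities are estimated to order $n^{-1/2}$.

We show that Ning's theorem follows more easily from the generator calculation. The extra assumptions of \cite{BR} are not needed when that calculation is done in $L^2$.

\subsection{Summary of our contributions}\label{sec:contributions}

The theorem is due to Ning. Our contribution is the proof, which differs from hers in three ways.

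\begin{enumerate}
\item \textbf{One calculation for both Mosco conditions.}
We apply the algorithm only to a fixed smooth function $g$ of finitely many coordinates. Condition (M1) then comes from the inequality $\sE^n(f_n-g)\ge0$. This replaces the five-step argument in \cite[Section 4.2]{Ning}. It also covers limits of infinite energy, for which \cite{Ning} refers to \cite{ZBK}.

\item \textbf{No ergodic theorem.}
The proof in \cite{Ning} obtains the acceptance rate from a pointwise ergodic theorem and two lemmas of \cite{BR}. We need only a weak law of large numbers. We derive it from uniqueness of the Gibbs measure, directly under the finite-volume targets that define the forms.

\item \textbf{A self-contained argument.}
We use no result from the optimal scaling literature. The density of cylinder functions in the domain of the limiting form, which \cite{Ning} uses without proof, is obtained along the way.
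\end{enumerate}

Several of the ideas are classical. Checking convergence on a core goes back to Trotter \cite{Trotter}. Splitting the energy increment into a linear term and a concentrated remainder, on a set of typical configurations, is the method of \cite{RGG,BR}. Proving that a space is a core by smoothing the drift and bounding gradients is the method of \cite{LS,AKR}; see \cite{AKR,LPY} for such results on lattice systems. Averaging finite-volume measures over shifts is standard in the theory of Gibbs measures \cite{Georgii}.

\subsection{Organization of the paper}\label{sec:organization}

Section \ref{sec:model} describes the model. Section \ref{sec:results} states the results and compares the assumptions with those of \cite{Ning}. Section \ref{sec:proofs} contains all the proofs, and Section \ref{sec:discussion} concludes.

\section{Optimal scaling for the RWM algorithm}\label{sec:model}

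We introduce the targets in Section \ref{sec:gibbs}, the sampler in Section \ref{sec:rwm}, and the constants of the scaling limit in Section \ref{sec:scaling}.

\subsection{Gibbs measures}\label{sec:gibbs}

Of the graph in \cite{Ning} we use only the addition on its vertex set. Thus $V$ is a countably infinite abelian group, for example $\mathbb{Z}^d$. It acts on $\R^V$ by the shifts $(\oplus_lx)_j=x_{j+l}$. We give $\R^V$ the product topology and write $D_k=\partial/\partial x_k$ and $\mu(\phi)=\int\phi\,d\mu$. A Borel function is \emph{local} if it depends on finitely many coordinates.

Fix a finite set $\sV\subset V$ containing $0$ and a $C^1$ function $h$ of $x_\sV$. Put
\[
h_k=h\circ\oplus_k,\qquad b_k=-\sum_{j\in V}D_kh_j,\qquad \sN=\sV-\sV .
\]
Then $b_k=b_0\circ\oplus_k$ depends only on $x_{k+\sN}$. For finite $W\subset V$, let $\gamma_W$ be the kernel that keeps $x_{W^c}$ and resamples $x_W$ from the density
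\[
Z_W(x_{W^c})^{-1}e^{-H_W(x)},\qquad H_W=-\sum_{k\in W-\sV}h_k .
\]
It is part of the model that all normalizing constants are finite. A probability measure $\pi$ on $\R^V$ is a \emph{Gibbs measure} if $\pi\gamma_W=\pi$ for all finite $W$. Its finite-dimensional marginals then have positive Lebesgue densities.

Fix sets $V_n\uparrow V$ with $|V_n|=n$, and a boundary condition $z\in\R^V$. The target $\pi_n$ is the law under which $x_{V_n^c}=z_{V_n^c}$ and $x_{V_n}$ has density proportional to $e^{-H_n}$, where
\[
H_n=-\sum_{k\in I_n}h_k .
\]
The choice in \cite{Ning} is $I_n=V_n$. We also allow $I_n=V_n-\sV$, which gives $\pi_n=\gamma_{V_n}(z,\cdot)$.

\subsection{RWM sampler}\label{sec:rwm}

Let $R_k$, $k\in V_n$, be independent with a fixed symmetric law of unit variance and finite fourth moment. Set $R_k=0$ for $k\notin V_n$. Throughout, $\E$ and $\mathbb{P}$ refer to $R$ alone. Fix $\tau>0$ and put $\sigma=\tau/\sqrt n$. From the state $x$, the sampler proposes $x+\sigma R$ and accepts it with probability $F(\Delta_n(x))$, where
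\[
F(t)=1\wedge e^{-t},\qquad \Delta_n(x)=H_n(x+\sigma R)-H_n(x).
\]
This chain is reversible for $\pi_n$. After speeding up time by the factor $n$, its generator is
\[
A_nu(x)=n\,\E\big[(u(x+\sigma R)-u(x))\,F(\Delta_n(x))\big].
\]

\subsection{Optimal scaling}\label{sec:scaling}

Let $\Phi$ be the standard normal distribution function. For the limiting Gibbs measure $\pi$, put
\[
s^2=\pi(b_0^2),\qquad c(\tau)=2\Phi(-\tau s/2),\qquad \kappa=\tau^2c(\tau)/2 .
\]
Lemma \ref{lem:parts} will show that $0<s<\infty$. The diffusion limit of \cite{BR} has generator
\[
Ag=\kappa\sum_{k\in V}\big(D_k^2g-b_kD_kg\big).
\]
The speed $\kappa$ is largest at $\tau\approx2.38/s$, where the limiting acceptance rate $c(\tau)$ is about $0.234$.

\section{Our main results}\label{sec:results}

Section \ref{sec:prelim} gives the assumptions and the notions of convergence. Section \ref{sec:forms} defines the forms and states two facts about their generators. Section \ref{sec:comparison} checks that the setting of \cite{Ning} is covered, and Section \ref{sec:mosco} states the main theorem.

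\subsection{Preliminaries}\label{sec:prelim}

The following assumptions are in force from now on. Their labels follow \cite{Ning}.

\begin{itemize}
\item \textbf{Hypothesis (H2).} The set $\partial V_n=\{k\in V_n:k+\sV\not\subset V_n\}$ has $o(n)$ elements.
\item \textbf{Assumption (A1).} The laws of $x_k$ under $\pi_n$, for $n\ge1$ and $k\in V_n$, form a tight family. Moreover, either
\begin{itemize}
\item[(a)] $\pi$ is the only Gibbs measure, or
\item[(b)] $\pi$ is the only shift-invariant Gibbs measure, and $\pi_n\to\pi$ weakly.
\end{itemize}
\item \textbf{Assumption (A2).} The gradient of $h$ is Lipschitz.
\end{itemize}
We check after Lemma \ref{lem:limit} that (a) implies (b), so that $\pi_n\to\pi$ in both cases.

Let $\sH_n=L^2(\pi_n)$ and $\sH=L^2(\pi)$. Norms and inner products carry the subscript $n$ in $\sH_n$ and no subscript in $\sH$. Let $\sC$ be the space of smooth local functions that are bounded together with each of their derivatives. It is dense in $\sH$. Each $g\in\sC$ also defines an element of $\sH_n$, and $\|g\|_n\to\|g\|$. This says that $\sH_n$ converges to $\sH$ in the sense of \cite{KS}.

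\begin{definition}[\cite{KS}]
Let $f_n\in\sH_n$ and $f\in\sH$. Then $f_n\to f$ \emph{strongly} if there are $g_m\in\sC$ with $\|g_m-f\|\to0$ and $\lim_m\limsup_n\|g_m-f_n\|_n=0$. Further, $f_n\to f$ \emph{weakly} if $(f_n,u_n)_n\to(f,u)$ whenever $u_n\to u$ strongly.
\end{definition}

\subsection{Dirichlet forms}\label{sec:forms}

By reversibility, the Dirichlet form of the rescaled chain is
\[
\sE^n(u)=\frac n2\int\E\big[(u(x+\sigma R)-u(x))^2F(\Delta_n(x))\big]\,\pi_n(dx)=-(u,A_nu)_n,\qquad u\in\sH_n .
\]
Let $S$ consist of those $u\in\sH$ that have, for each $k$, a version locally absolutely continuous in $x_k$, with $\sum_k\|D_ku\|^2<\infty$. The limiting form is
\[
\sE(u)=\kappa\sum_{k\in V}\|D_ku\|^2\quad(u\in S),\qquad \sE(u)=\infty\quad(u\in\sH\setminus S).
\]
This is the classical gradient form of \cite{AKuR}. It is closed, because the one-site conditional densities of $\pi$ are continuous and positive. Let $\bar A$ denote its nonpositive self-adjoint generator.

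\begin{thm}\label{thm:generator}
For every $g\in\sC$ we have $\|A_ng-Ag\|_n\to0$. Moreover, $A_ng\to Ag$ strongly and $\sE^n(g)\to-(g,Ag)$.
\end{thm}

\begin{thm}\label{thm:core}
The operator $\bar A$ agrees with $A$ on $\sC$, and $\sC$ is dense in the domain of $\bar A$ for the graph norm. In particular, $\sC$ is dense in $S$ for the norm $(\|u\|^2+\sE(u))^{1/2}$.
\end{thm}

\subsection{Comparison of assumptions}\label{sec:comparison}

Each of our assumptions follows from those of \cite{Ning}.

\begin{itemize}
\item Hypothesis (H2) there requires $|\sV+\partial V_n|\le Cn^{1-\alpha}$ for some $\alpha>0$. It also has conditions on the convex hull and the inradius of $V_n$, which we do not need.
\item Assumption (A1) there requires tightness of the family of all finite-volume measures. That family contains every shift of every $\pi_n$, which gives our tightness condition. Uniqueness of the Gibbs measure is a standing assumption of \cite{Ning}; see Theorem 2.2 and Section 5 there. So our alternative (a) holds.
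\item Assumption (A2) there requires bounded second derivatives of $h$, which makes $\nabla h$ Lipschitz.
\end{itemize}

\subsection{Mosco convergence of Dirichlet forms}\label{sec:mosco}

\begin{thm}[{cf.\ \cite[Theorem 3.11]{Ning}}]\label{thm:main}
Under {\rm(H2)}, {\rm(A1)} and {\rm(A2)}, the forms $\sE^n$ Mosco converge to $\sE$. That is:
\begin{itemize}
\item[\rm(M1)] if $f_n\to f$ weakly, then $\sE(f)\le\liminf_n\sE^n(f_n)$;
\item[\rm(M2)] every $f\in\sH$ is the strong limit of a sequence $f_n\in\sH_n$ with $\sE^n(f_n)\to\sE(f)$.
\end{itemize}
\end{thm}

By \cite[Theorem 2.4]{KS}, Mosco convergence is equivalent to strong convergence of the semigroups. Hence $e^{tA_n}f_n\to e^{t\bar A}f$ strongly whenever $t>0$ and $f_n\to f$ strongly.

\section{Technical proofs}\label{sec:proofs}

We prove Theorems \ref{thm:generator} and \ref{thm:core} in Sections \ref{sec:proofgen} and \ref{sec:proofcore}, and deduce (M1) and (M2) in Sections \ref{sec:M1} and \ref{sec:M2}.

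Constants $C$, and those implicit in $O(\cdot)$, do not depend on $n$, $x$ or $R$. By (A2), we can fix $\ell>0$ such that every partial sum of $\sum_jD_kh_j$ is $\ell$-Lipschitz. Call a site $k$ \emph{interior} if $k+\sN\subset V_n$. At such a site $D_kH_n=b_k$. If $W$ consists of interior sites, then $\gamma_W$ is the conditional law of $\pi_n$ given $x_{W^c}$. Finally, let $G$ be the subgroup generated by $\sV$; usually $G=V$. By (H2),
\begin{equation}\label{eq:folner}
|(V_n+l)\,\triangle\,V_n|=o(n)
\end{equation}
for $l\in\sV$, and hence for all $l\in G$. So for fixed finite $W\subset G$, the set $k+W$ consists of interior sites for all but $o(n)$ of the $k\in V_n$.

\subsection{Proof of Theorem \ref{thm:generator}}\label{sec:proofgen}

\subsubsection{Sketch of the proof}

Integration by parts gives a moment bound, and uniqueness of $\pi$ gives a law of large numbers. Together they show that $\Delta_n(x)$ is asymptotically normal for typical $x$. We then separate the finitely many proposal coordinates on which $g$ depends from the others. The diffusion coefficient comes from the limit of $\E F(\Delta_n)$, and the drift from the limit of $\E F'(\Delta_n)$.

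\subsubsection{The energy increment}

\begin{lemma}\label{lem:parts}
We have $\pi(b_k^4)\le9\ell^2$, and $\pi_n((D_kH_n)^4)\le9\ell^2$ for $k\in V_n$. If $u$ is locally absolutely continuous in $x_k$ and $u,D_ku\in\sH$, then
\begin{equation}\label{eq:parts}
\pi(D_ku)=\pi(ub_k).
\end{equation}
In particular, $\pi(D_0b_0)=s^2\in(0,\infty)$.
\end{lemma}

\begin{proof}
Given the other coordinates, $x_k$ has a law $\mu(dt)=e^{-U(t)}dt$, where $U'$ equals $b_k$ or $D_kH_n$ and is $\ell$-Lipschitz. Let $u,u'\in L^1(\mu)$. The integrable function $ue^{-U}$ tends to zero along suitable sequences $t\to\pm\infty$. Integrating by parts between these points gives $\mu(u')=\mu(uU')$, provided $uU'$ is integrable or nonnegative. Take $u=T^3$ with $T=(-m)\vee U'\wedge m$. Then
\[
\mu(T^4)\le\mu(T^3U')=3\mu(T^2T')\le3\ell\,\mu(T^4)^{1/2}.
\]
Letting $m\to\infty$ gives the moment bounds, and \eqref{eq:parts} follows. For the last assertion take $u=b_0$, and then $u=\arctan x_0$ to see that $b_0\ne0$ in $\sH$.
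\end{proof}

\begin{lemma}\label{lem:limit}
Let $\nu_n\to\nu$ be weakly convergent probability measures such that
\begin{equation}\label{eq:dlr}
\nu_n(\phi-\gamma_W\phi)\to0\qquad\text{for all finite $W$ and bounded local $\phi$.}
\end{equation}
Then $\nu$ is a Gibbs measure, and $\nu_n(\phi)\to\nu(\phi)$ for all bounded local $\phi$.
\end{lemma}

\begin{proof}
Let $y$ denote the finitely many coordinates outside $W$ that enter $H_W$. By (A2), $C|y|^2-H_W$ is convex in $y$ for large $C$. Thus $e^{C|y|^2}Z_W(y)$ is convex and finite, hence continuous. By Scheff\'e's lemma, $\gamma_W\phi$ is continuous if $\phi$ is continuous, and also if $\phi$ depends only on $x_W$. The first case and \eqref{eq:dlr} give $\nu\gamma_W=\nu$. The second gives $\nu_n(\phi)=\nu_n(\gamma_W\phi)+o(1)\to\nu(\gamma_W\phi)=\nu(\phi)$.
\end{proof}

The sequence $(\pi_n)$ is tight and satisfies \eqref{eq:dlr}, and shifts of Gibbs measures are Gibbs measures. So alternative (a) of (A1) implies (b), as claimed.

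Write $M_n\phi=n^{-1}\sum_{k\in V_n}\phi\circ\oplus_k$.

\begin{lemma}\label{lem:lln}
Let $u_n,u$ be uniformly bounded Borel functions of $x_\sN$ with $u_n\to u$ Lebesgue-almost everywhere. Then $M_nu_n\to\pi(u)$ in $\pi_n$-probability.
\end{lemma}

\begin{proof}
We work on $\R^G$. The marginal of $\pi$ is the only $G$-invariant Gibbs measure there. Indeed, different cosets of $G$ do not interact, so independent copies of such a measure on the cosets form a shift-invariant Gibbs measure on $\R^V$.

We may assume $1\le u\le2$. For either of the weights $w_n=1$ and $w_n=M_nu$, define a probability measure on $\R^G$ by
\[
\nu_n(\phi)=\pi_n(w_nM_n\phi)/\pi_n(w_n).
\]
By (A1) and \eqref{eq:folner}, the sequence $(\nu_n)$ is tight and its limit points are $G$-invariant. It also satisfies \eqref{eq:dlr}. To see this, suppose $k+W$ consists of interior sites. Then $(\phi-\gamma_W\phi)\circ\oplus_k$ has mean zero under $\pi_n$ given the coordinates outside $k+W$, while $w_n$ is within $C/n$ of a function of those coordinates. The remaining $o(n)$ values of $k$ are negligible.

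By Lemma \ref{lem:limit} and uniqueness, $\nu_n(\phi)\to\pi(\phi)$ for every bounded local $\phi$. Taking $\phi=u$ with the two weights gives
\[
\pi_n(M_nu)\to\pi(u),\qquad \pi_n\big((M_nu)^2\big)\to\pi(u)^2 .
\]
So $M_nu\to\pi(u)$ in probability. The weight $w_n=1$ also gives
\[
\limsup_n\pi_n\big(M_n|u_n-u|\big)\le\pi\Big(\sup_{j\ge m}|u_j-u|\Big),
\]
and the right side tends to zero as $m\to\infty$.
\end{proof}

Let $\Lambda$ be a normal variable with mean $\tau^2s^2/2$ and variance $\tau^2s^2$.

\begin{lemma}\label{lem:clt}
There are sets $B_n$ with $\pi_n(B_n)\to1$ such that $\Delta_n(x^n)\Rightarrow\Lambda$ for every choice of $x^n\in B_n$.
\end{lemma}

\begin{proof}
With $q_k(x)=h_k(x)+\sigma\nabla h_k(x)\cdot R-h_k(x+\sigma R)$, we have
\begin{equation}\label{eq:split}
\Delta_n=\sigma\sum_{k\in V_n}(D_kH_n)R_k+Q_n,\qquad Q_n=\sum_{k\in I_n}q_k .
\end{equation}
By (A2), $|q_k|\le C|R_{k+\sV}|^2/n$. Also, $q_j$ and $q_k$ are independent unless $j-k\in\sN$. Hence $\operatorname{Var}Q_n(x)\le C/n$ for every $x$. We claim that, in $\pi_n$-probability,
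\begin{equation}\label{eq:three}
\frac1{n^2}\sum_{k\in V_n}(D_kH_n)^4\to0,\qquad
\frac1n\sum_{k\in V_n}(D_kH_n)^2\to s^2,\qquad
\E Q_n\to\frac{\tau^2s^2}2 .
\end{equation}

The first limit follows from Lemma \ref{lem:parts}. By the same lemma, the second expression differs from $M_n(b_0^2\wedge m)$ by at most $9\ell^2/m+o(1)$ in $L^1(\pi_n)$. Apply Lemma \ref{lem:lln} and let $m\to\infty$.

For the third limit, put $u_n=n\E q_0$. These functions are uniformly bounded, and $\E Q_n=M_nu_n+o(1)$ uniformly in $x$ by \eqref{eq:folner}. By Rademacher's theorem, $\nabla h$ is differentiable almost everywhere. At each such point, dominated convergence gives $u_n\to-\frac{\tau^2}2\sum_jD_j^2h$. Lemma \ref{lem:lln} now yields the claim, since shift invariance gives
\[
-\sum_j\pi(D_j^2h)=-\sum_j\pi(D_0^2h_{-j})=\pi(D_0b_0)=s^2 .
\]

Choose $B_n$ with $\pi_n(B_n)\to1$ on which the limits \eqref{eq:three} are uniform. Along $x^n\in B_n$, the linear term in \eqref{eq:split} converges in law to $N(0,\tau^2s^2)$ by Lyapunov's central limit theorem, and $Q_n\to\tau^2s^2/2$ in probability.
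\end{proof}

\subsubsection{Formal proof of Theorem \ref{thm:generator}}

Put $F'(t)=-e^{-t}\mathbf 1_{\{t>0\}}$. The density $p$ of $\Lambda$ satisfies $e^{-t}p(t)=p(-t)$, and $\int_{-\infty}^0p=c(\tau)/2$. Therefore
\begin{equation}\label{eq:gauss}
\int Fp=c(\tau),\qquad \int F'p=-c(\tau)/2 .
\end{equation}

Let $g\in\sC$ depend on $x_K$, where $K$ is finite, and take $n$ so large that all sites of $K$ are interior. Write $b_K=(b_k)_{k\in K}$ and $\rho=|R_{K+\sN}|$. Fix $x$, and let $\Delta'$ be $\Delta_n(x)$ with $R_K$ replaced by $0$. Then $\Delta'$ is independent of $R_K$, and
\begin{align*}
\delta&:=g(x+\sigma R)-g(x)=\sigma\nabla g\cdot R_K+O(\sigma^2\rho^2),\\
\eta&:=\Delta_n(x)-\Delta'=\sigma b_K\cdot R_K+O(\sigma^2\rho^2).
\end{align*}
Write $F(\Delta_n)=F(\Delta')+\eta\theta$, where $\theta=\int_0^1F'(\Delta'+t\eta)\,dt\in[-1,0]$. By independence, Taylor's formula for $g$, and the bound $|\delta|\le C\sigma\rho$,
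\begin{align}
A_ng&=n\,\E[\delta]\;\E F(\Delta')+n\,\E[\delta\eta\theta]\notag\\
&=\frac{\tau^2}2\sum_kD_k^2g\;\E F(\Delta')+\tau^2\,\E\big[(\nabla g\cdot R_K)(b_K\cdot R_K)\,\theta\big]+O\big(\sigma(1+|b_K|)\big).\label{eq:expand}
\end{align}

Now let $x=x^n\in B_n$, with $b_K(x^n)$ bounded. Then $\eta\to0$ in probability, so $\Delta'\Rightarrow\Lambda$ by Lemma \ref{lem:clt}. Since $\Lambda$ has no atom at $0$,
\[
|\theta-F'(\Delta')|\le|\eta|+\mathbf 1_{\{|\Delta'|\le|\eta|\}}\to0\quad\text{in probability.}
\]
By dominated convergence, we may replace $\theta$ by $F'(\Delta')$ in \eqref{eq:expand} with error $o(1)$. By independence, the middle term then equals $\tau^2(b_K\cdot\nabla g)\,\E F'(\Delta')$. Both $F$ and $F'$ are bounded and continuous away from $0$, so \eqref{eq:gauss} gives $A_ng(x^n)-Ag(x^n)\to0$.

Thus $A_ng-Ag\to0$ uniformly on $B_n\cap\{|b_K|\le m\}$, for each $m$. By \eqref{eq:expand}, $|A_ng|+|Ag|\le C(1+|b_K|)$ everywhere, and $b_K$ is bounded in $L^4(\pi_n)$ by Lemma \ref{lem:parts}. It follows that $\|A_ng-Ag\|_n\to0$.

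Finally, for $\phi\in\sC$, the functions $gAg$ and $(Ag-\phi)^2$ are continuous and uniformly integrable under $(\pi_n)$. Hence $\sE^n(g)=-(g,A_ng)_n\to-(g,Ag)$ and $\|A_ng-\phi\|_n\to\|Ag-\phi\|$. Letting $\phi\to Ag$ in $\sH$ shows that $A_ng\to Ag$ strongly.\qed

\subsection{Proof of Theorem \ref{thm:core}}\label{sec:proofcore}

We solve the resolvent equation for a smooth finite-dimensional drift, and bound the gradient of the solution independently of that drift. We use the following standard fact \cite[Sections 2.9 and 4.3]{Krylov}. If $\lambda>0$ and $\beta_1,\dots,\beta_N,g\in C_b^\infty(\R^N)$, then
\begin{equation}\label{eq:resolvent}
\lambda v-\sum_k\big(D_k^2v-\beta_kD_kv\big)=g
\end{equation}
has a unique solution $v\in C_b^\infty(\R^N)$, and it obeys the maximum principle $\lambda\|v\|_\infty\le\|g\|_\infty$.

For $u\in S$ and $g\in\sC$, applying \eqref{eq:parts} to $uD_kg$ gives $\sE(u,g)=-(u,Ag)$. So $\bar A=A$ on $\sC$. Put $\lambda=2\ell|\sN|$. The operator $\lambda-\bar A/\kappa$ is an isomorphism from the domain of $\bar A$, with the graph norm, onto $\sH$. It therefore suffices to approximate a given $g\in\sC$ in $\sH$ by functions $(\lambda-A/\kappa)v$ with $v\in\sC$.

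Let $\varepsilon>0$ and let $W\subset V$ be finite. Truncating and mollifying $b_0$ gives an $\ell$-Lipschitz function $\beta\in\sC$ of $x_\sN$ with $\|\beta-b_0\|\le\varepsilon$. Set $\beta_k=\beta\circ\oplus_k$ for $k\in W$ and $\beta_k=0$ otherwise. Let $v\in\sC$ solve \eqref{eq:resolvent} in the finitely many coordinates involved. Differentiating \eqref{eq:resolvent} in $x_j$ and applying the maximum principle to $D_jv$ gives
\[
\lambda\|D_jv\|_\infty\le\|D_jg\|_\infty+\ell\sum_{k\in j+\sN}\|D_kv\|_\infty .
\]
Put $d_j=\|D_jv\|_\infty$ and $a_j=\|D_jg\|_\infty/\lambda$. The inequality reads $d\le a+\frac12Pd$, where $(Pd)_j$ is the average of $d$ over $j+\sN$. Since $P$ is a positive contraction on summable sequences, iteration gives
\[
d\le\omega:=\sum_{m\ge0}2^{-m}P^ma .
\]
The sequence $\omega$ is summable and depends on neither $\varepsilon$ nor $W$. Consequently
\[
\|(\lambda-A/\kappa)v-g\|=\Big\|\sum_k(b_k-\beta_k)D_kv\Big\|\le\varepsilon\sum_{k\in V}\omega_k+s\sum_{k\notin W}\omega_k ,
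\]
which tends to zero as $\varepsilon\to0$ and $W\uparrow V$. The last assertion of the theorem follows because the domain of the generator of a closed form is dense in the form domain.\qed

\subsection{Proof of Condition (M1)}\label{sec:M1}

Let $f_n\to f$ weakly and let $g\in\sC$. Expanding $\sE^n(f_n-g)\ge0$ gives $\sE^n(f_n)\ge-2(f_n,A_ng)_n-\sE^n(g)$. By Theorem \ref{thm:generator},
\[
\liminf_n\sE^n(f_n)\ge-2(f,\bar Ag)+(g,\bar Ag).
\]
By Theorem \ref{thm:core}, this inequality extends to every $g$ in the domain of $\bar A$. Take $g=\mathbf 1_{[0,m]}(-\bar A)f$. The right side becomes $\int_{[0,m]}t\,\mu_f(dt)$, where $\mu_f$ is the spectral measure of $f$ for $-\bar A$. As $m\to\infty$, this increases to $\sE(f)$, whether finite or infinite.\qed

\subsection{Proof of Condition (M2)}\label{sec:M2}

Given $f\in\sH$, choose $g_m\in\sC$ with $\|g_m-f\|\to0$ and $\sE(g_m)\to\sE(f)$. If $f\in S$, this is possible by Theorem \ref{thm:core}. If $f\notin S$, any sequence converging to $f$ will do, since closed forms are lower semicontinuous.

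For fixed $j$ and $m$, we have $\sE^n(g_m)\to\sE(g_m)$ and $\|g_j-g_m\|_n\to\|g_j-g_m\|$. Let $m(n)\to\infty$ so slowly that the errors in these limits, for $m=m(n)$ and all $j\le m(n)$, tend to zero. Put $f_n=g_{m(n)}$. Then $\sE^n(f_n)\to\sE(f)$. Also $\lim_n\|g_j-f_n\|_n=\|g_j-f\|$ for each $j$, so $f_n\to f$ strongly. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Discussion and conclusion}\label{sec:discussion}

For finite-range Gibbs targets, the generator calculation gives Mosco convergence under the weak assumptions that motivated the use of Dirichlet forms. Convergence in $L^2(\pi_n)$ allows exceptional sets whose probability tends to zero at any rate. This is why a weak law of large numbers suffices and no mixing estimate is needed. Like the theorem in \cite{Ning}, the result concerns forms and semigroups, and does not assert tightness on path space.

The algorithm enters the proof only through Theorem \ref{thm:generator}. Sections \ref{sec:proofcore}--\ref{sec:M2} therefore apply unchanged to any $\pi_n$-reversible sampler whose rescaled generators converge strongly on $\sC$ to a positive multiple of $A$.

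\end{document}
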